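\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\newtheorem*{propositionN}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bN{{\mathbb N}}
\newcommand\bZ{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\title{Growth sequences attached to automorphic orbits in finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
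  The automorphic growth of a finitely generated group $G$ counts the $\Aut(G)$-orbits that meet the ball of radius $n$, and its conjugacy growth counts conjugacy classes instead. We prove that the two can be prescribed simultaneously, subject only to the obvious constraints and up to rescaling the radius by a factor arbitrarily close to $1$. In particular, there is a finitely generated group of exponential conjugacy growth whose non-trivial elements form a single orbit. Moreover, automorphic growth can be intermediate, or equivalent to $n^{\theta}$ for any real $\theta>0$. This answers questions of Elliott, Evetts and Levine. We also exhibit a finitely presented group of automorphic growth $n^2\log n$.
\end{abstract}

\section*{Introduction}

Let $G$ be a group, $X$ a finite generating set, and $B(n)\subseteq G$ the set of elements of word length at most $n$. The paper \cite{eel} is concerned with the {\it automorphic growth} of $G$, i.e.\ with the sequence
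\begin{equation*}
  \alpha(n)=\alpha_{G,X}(n):=\text{ the number of $\Aut(G)$-orbits that meet $B(n)$}.
\end{equation*}
Using only inner automorphisms gives the older notion of {\it conjugacy growth} (see e.g.\ \cite{gs,ho}):
\begin{equation*}
  \xi(n)=\xi_{G,X}(n):=\text{ the number of conjugacy classes that meet $B(n)$}.
\end{equation*}
Both depend on $X$, but only up to the following equivalence.

\begin{definition}\label{def:equiv}
  For non-decreasing sequences $f$ and $g$ we write $f\preceq g$ if there is a positive integer $C$ with $f(n)\le Cg(Cn)$ for all $n\ge 1$. We write $f\approx g$ if $f\preceq g\preceq f$.
\end{definition}

All of the groups examined in \cite{eel} have either polynomial or exponential automorphic growth. For instance, every degree occurs for virtually abelian groups, and the Heisenberg group has $\alpha(n)\approx n^2$. This leads the authors of that paper to ask, in \cite[\S 8]{eel},
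\begin{itemize}
\item whether automorphic growth can be intermediate;
\item whether it can be polynomially bounded without being polynomial \cite[Question 8.2]{eel};
\item and whether a finitely generated group can have exponential conjugacy growth but polynomial automorphic growth \cite[Question 8.5]{eel}.
\end{itemize}
These are three instances of one problem, that of determining which pairs $(\alpha,\xi)$ occur. There are some evident restrictions, which we name:

\begin{definition}\label{def:adm}
  A pair $(f,g)$ of sequences $\bN\to\bN$ is {\it admissible} if
  \begin{itemize}
  \item $f(0)=g(0)=1$ and $f(1)\ge 2$;
  \item both $f$ and $g-f$ are non-decreasing;
  \item and $g(n)\le D^n$ for some constant $D$ and all $n$.
  \end{itemize}
\end{definition}

Our main result (Theorem \ref{th:growth}) says that, up to a small change of radius, there are no others.

\begin{theoremN}
  The pair $(\alpha,\xi)$ of a non-trivial finitely generated group is admissible.

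  Conversely, for every admissible pair $(f,g)$ and every $\varepsilon>0$ there is a torsion-free group with a finite generating set such that
  \begin{equation*}
    \alpha(n)\le f(n)\le \alpha\left(\lceil(1+\varepsilon)n\rceil\right)
    \quad\text{and}\quad
    \xi(n)\le g(n)\le \xi\left(\lceil(1+\varepsilon)n\rceil\right)
  \end{equation*}
  for all $n$. \qed
\end{theoremN}

All three questions thus have affirmative answers. For the third, one can even have exponential conjugacy growth with exactly two orbits.

The closest earlier result is due to Hull and Osin \cite{ho}, who realize every non-decreasing, at most exponential sequence as a conjugacy growth sequence, up to a linear change of radius. That theorem builds on Osin's infinite finitely generated groups with two conjugacy classes \cite{os-sc}. Minasyan \cite{min} showed that a finitely generated group with two conjugacy classes can have any countable outer automorphism group. The first of these results concerns $\xi$ alone, and in the other two $\alpha=\xi$. Here we need outer automorphisms that fuse a prescribed collection of classes, together with the assurance that no automorphism fuses any others.

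The theorem is deduced from a finer statement, in which the classes are prescribed one at a time (Theorem \ref{th:spec}).

\begin{theoremN}
  Suppose given
  \begin{itemize}
  \item a set $\Lambda$ with an equivalence relation;
  \item a function $\ell:\Lambda\to\bZ_{>0}$ that takes the value $1$, and whose sublevel sets are finite and grow at most exponentially;
  \item and $\varepsilon>0$.
  \end{itemize}
  There is then a torsion-free group with a finite generating set whose non-trivial conjugacy classes are indexed by $\Lambda$, in such a way that
  \begin{enumerate}[(a)]
  \item the shortest element in the class indexed by $\lambda$ has length between $\ell(\lambda)$ and $\lceil(1+\varepsilon)\ell(\lambda)\rceil$;
  \item two classes lie in the same automorphic orbit precisely when their indices are equivalent. \qed
  \end{enumerate}
\end{theoremN}

The tools we need are collected in Section \ref{se:gen}, and Section \ref{se:emb} turns them into an embedding theorem with control over lengths. The outline of that argument is borrowed. Alternating HNN extensions with small cancellation quotients is the method of \cite{os-sc}, carrying a normal subgroup along is as in \cite{min}, and treating one radius at a time is as in \cite{ho}. What we add is a second, larger peripheral subgroup. It holds a reserve of short words and protects them from the quotients, so that all of the length estimates reduce to a count.

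Section \ref{se:lab} constructs the countable groups to be embedded, along with the invariants that tell their classes and orbits apart. The two theorems above are proved in Section \ref{se:growth}.

Section \ref{se:ex} lists examples. The groups in the preceding theorems are direct limits, and we make no claim that they are finitely presented. In particular we do not settle \cite[Question 8.6]{eel}, which asks for a finitely presented group of exponential growth and polynomial automorphic growth. The second of the three questions, however, does have a finitely presented answer (Proposition \ref{pr:heis}):

\begin{propositionN}
  The direct product of $\bZ$ and the integral Heisenberg group has $\alpha(n)\approx n^2\log n$. \qed
\end{propositionN}

\subsection*{Some notation}

The set $\bN$ includes $0$. For a group $G$,
\begin{itemize}
\item a subgroup $P\le G$ is {\it malnormal} if $P\cap gPg^{-1}=\{1\}$ for all $g\notin P$;
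\item two elements $u,w$ of infinite order are {\it commensurable} in $G$ if $u^a$ is conjugate to $w^b$ for some non-zero integers $a,b$ (this is an equivalence relation);
\item and, once a generating set is fixed, $|C|$ denotes the least length of an element in the conjugacy class $C$.
\end{itemize}

\section{Generalities on relative hyperbolicity}\label{se:gen}

\subsection{Hyperbolic pairs}

We follow \cite{os-mem} for relatively hyperbolic groups. The definition itself will play no role, as the theory enters only through Theorems \ref{th:rh} and \ref{th:sc} below.

\begin{definition}\label{def:pair}
  A {\it hyperbolic pair} $(G,P)$ consists of a finitely generated torsion-free group $G$ and a finitely generated subgroup $P$, such that $G$ is hyperbolic relative to $P$.

  An element of $G$ is {\it hyperbolic} for the pair if it is not conjugate into $P$.
\end{definition}

The basic example is $(P*F,P)$, with $P$ finitely generated and torsion-free and $F$ free of finite rank. The following statement gathers some standard results, specialized to the torsion-free case.

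\begin{theorem}\label{th:rh}
  Let $(G,P)$ be a hyperbolic pair.
  \begin{enumerate}[(a)]
  \item\label{it:maln} $P$ is malnormal in $G$.
  \item\label{it:elem} Every hyperbolic element $w$ lies in a unique maximal cyclic subgroup $E(w)$, and $G$ is hyperbolic relative to $\{P,E(w)\}$.
  \item\label{it:hnn} If $e$ generates $E(w)$ for a hyperbolic $w$ and $1\ne h\in P$, then
    \begin{equation*}
      \left(\langle G,t\mid tet^{-1}=h\rangle,\ P\right)
    \end{equation*}
    is a hyperbolic pair.
  \item\label{it:amalg} If $P'\ge P$ is finitely generated and torsion-free, then $(G*_PP',\,P')$ is a hyperbolic pair. \qed
  \end{enumerate}
\end{theorem}

Part (\ref{it:maln}) is \cite[Proposition 2.36]{os-mem}. Part (\ref{it:elem}) is \cite[Theorem 4.3 and Corollary 1.7]{os-el}, given that torsion-free virtually cyclic groups are cyclic. Parts (\ref{it:hnn}) and (\ref{it:amalg}) are cases of the combination theorems of \cite[Theorem 0.1]{dah} and \cite{os-dehn}; the former is applied to the peripheral structure in (\ref{it:elem}).

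Note that by (\ref{it:maln}) an element with a non-trivial power in $P$ itself belongs to $P$. Non-zero powers of hyperbolic elements are therefore hyperbolic.

A subgroup $S\le G$ is {\it suitable} for the pair $(G,P)$, in the sense of \cite{os-sc}, if it contains two non-commensurable hyperbolic elements $u,w$ with $E(u)\cap E(w)=\{1\}$.

\begin{theorem}\label{th:sc}
  Let $(G,P)$ be a hyperbolic pair and $S\le G$.
  \begin{enumerate}[(a)]
  \item\label{it:suit} If $S$ is not cyclic and contains a hyperbolic element, then it is suitable.
  \item\label{it:quot} Suppose $S$ is suitable and $T\subset G$ is finite. There are elements $w_t\in S$, $t\in T$, such that the quotient $\eta:G\to\overline G$ by the relations $t=w_t$ has the following properties:
    \begin{itemize}
    \item $\eta$ is injective on $P$;
    \item $(\overline G,\eta(P))$ is a hyperbolic pair (in particular $\overline G$ is torsion-free);
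    \item $\eta(S)$ is suitable for that pair. \qed
    \end{itemize}
  \end{enumerate}
\end{theorem}

Part (\ref{it:suit}) is the torsion-free case of \cite[Proposition 3.4]{amo}. Part (\ref{it:quot}) is Osin's small cancellation theorem \cite[Theorem 2.4]{os-sc}. The form of the relations is that given in its proof, and is used in the same way in \cite{min}.

\subsection{Independent sets}

We have to know that most hyperbolic elements are unaffected by the constructions in Theorem \ref{th:rh}. This only requires Bass--Serre theory \cite{ser}.

\begin{lemma}\label{le:tree}
  Let $A'$ be either an amalgam $A*_CB$, or an HNN extension of $A$ with associated subgroups $C$ and $C'$. Suppose that no non-zero power of $w\in A$ is conjugate in $A$ into $C$ (nor into $C'$, in the second case). Then, for $g\in A'$ and $a\ne 0$,
  \begin{itemize}
  \item if $gw^ag^{-1}\in A$ then $g\in A$;
  \item and in the case of an amalgam, $gw^ag^{-1}\notin B$.
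  \end{itemize}
\end{lemma}
\begin{proof}
  Let $v$ be the vertex of the Bass--Serre tree corresponding to $A$. The stabilizers of the edges at $v$ are the $A$-conjugates of $C$ (and of $C'$), so $w^a$ fixes none of those edges. Fixed-point sets are connected, and hence $v$ is the only vertex fixed by $w^a$. The only vertex fixed by $gw^ag^{-1}$ is thus $gv$. It equals $v$ only if $g\in A$, and it is never the vertex corresponding to $B$, which lies in a different orbit.
\end{proof}

\begin{definition}\label{def:indep}
  Let $(G,P)$ be a hyperbolic pair. A subset $W\subset G$ is {\it independent} if its members are
  \begin{itemize}
  \item hyperbolic;
  \item not proper powers in $G$;
  \item and pairwise non-commensurable in $G$.
  \end{itemize}
\end{definition}

\begin{proposition}\label{pr:perm}
  Let $(G,P)$ be a hyperbolic pair, $W\subset G$ an independent set, and $S\le G$ a suitable subgroup.
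  \begin{enumerate}[(a)]
  \item\label{it:pa} For the pair in Theorem \ref{th:rh}(\ref{it:amalg}), $W$ is independent and $S$ is suitable.
  \item\label{it:pb} For the pair in Theorem \ref{th:rh}(\ref{it:hnn}), $W$ is independent after the removal of at most one element, and $S$ is suitable.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Call $w\in G$ {\it safe} if it is hyperbolic for $(G,P)$ and, in case (\ref{it:pb}), not commensurable with $e$. Lemma \ref{le:tree} applies to safe elements, with $A=G$. It shows that in the larger group a safe element $w$
  \begin{itemize}
  \item is hyperbolic for the new pair;
  \item is commensurable with an element of $G$ only if it already was so in $G$;
  \item and has all of its roots in $G$, because they commute with it.
  \end{itemize}
  All members of $W$ are safe in case (\ref{it:pa}), and all but at most one are in case (\ref{it:pb}). This proves the claims about $W$.

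  As for $S$, it contains two non-commensurable hyperbolic elements. It is therefore not cyclic, and it contains a safe element. Theorem \ref{th:sc}(\ref{it:suit}) now applies.
\end{proof}

\section{Embeddings with controlled lengths}\label{se:emb}

The input for this section consists of
\begin{itemize}
\item a torsion-free group $H$, written as the union of finitely generated subgroups $H_1\le H_2\le\cdots$;
\item a homomorphism $\chi:H\to\Gamma$ to a free group, with kernel $K$, such that the groups $K_n:=K\cap H_n$ are non-trivial;
\item and finite (possibly empty) sets $A_n\subset K_n\setminus\{1\}$ satisfying
  \begin{equation}\label{eq:an}
    \#A_1+\cdots+\#A_n\le D^n
  \end{equation}
  for some constant $D$ and all $n\ge 1$.
\end{itemize}
The aim is to enlarge $K$ to a finitely generated group with the same conjugacy classes, in such a way that the filtration by the $K_n$ comes to reflect word length.

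\begin{theorem}\label{th:emb}
  For every $\varepsilon>0$ there are a torsion-free group $Q\ge H$, an extension $\chi:Q\to\Gamma$, and a finite generating set $X$ of its kernel $N$, with the following properties.
  \begin{enumerate}[(a)]
  \item\label{it:ea} $H$ is malnormal in $Q$.
  \item\label{it:eb} For $n\ge 1$, every element of $N$ of length at most $n$ is conjugate in $N$ to an element of $K_n$.
  \item\label{it:ec} Every element of $A_n$ is conjugate in $N$ to an element of length at most $\lceil(1+\varepsilon)n\rceil$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We may assume $\varepsilon\le 1$, so that $m_n:=\lceil(1+\varepsilon)n\rceil$ lies between $2$ and $2n$. Fix an integer $r\ge D$ with $r^{\varepsilon}\ge 16$. Let $L$ be the free group on $y_1,\dots,y_r$, and set
  \begin{equation*}
    X:=\{y_1,\dots,y_r,z\}
  \end{equation*}
  for one further letter $z$.

  {\bf Step 1: The reserve.} Consider the non-empty positive words in the $y_i$ that are not proper powers, and let $W_0\subset L$ contain one of them from each class under cyclic rotation. The members of $W_0$ are not proper powers in $L$, and they are pairwise non-commensurable in $L$.

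  Among the $r^m$ positive words of length $m\ge 2$, the proper powers number at most
  \begin{equation*}
    \sum_{1\le d\le m/2}r^d\le 2r^{m/2}\le \frac{r^m}2.
  \end{equation*}
  The number of members of $W_0$ of length $m_n$ is thus at least
  \begin{equation}\label{eq:res}
    \frac{r^{m_n}}{2m_n}\ge \frac{r^n\cdot 16^n}{4n}\ge (4r)^n.
  \end{equation}

  {\bf Step 2: Configurations.} A {\it configuration of level $n$} consists of groups
  \begin{equation*}
    H_n\le P\le G,
  \end{equation*}
  a map $X\to G$, a homomorphism $\chi:G\to\Gamma$ and a subset $W\subseteq W_0$, such that
  \begin{itemize}
  \item $(G,P)$ and $(P,H_n)$ are hyperbolic pairs;
  \item $\chi$ extends the given map on $H_n$, is trivial on $X$, and satisfies $\chi(G)=\chi(H_n)$;
  \item the $y_i$ freely generate a copy of $L$ in $P$, and $W$ is independent for $(P,H_n)$;
  \item the subgroup $S:=\langle X\rangle\le G$ is suitable for $(G,P)$.
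  \end{itemize}
  Since malnormality is transitive, Theorem \ref{th:rh}(\ref{it:maln}) shows that $H_n$ is malnormal in $G$.

  We start at level $1$, with
  \begin{equation*}
    P=H_1*L,\quad G=P*\langle z\rangle,\quad W=W_0.
  \end{equation*}
  Here $W_0$ is independent by Lemma \ref{le:tree}, applied with $A=L$ and trivial $C$. The subgroup $S$ is suitable because it is not cyclic and contains the hyperbolic element $z$.

  {\bf Step 3: Moves.} There are four ways in which we will alter a configuration. Each comes with a homomorphism from the old $G$ to the new one, which is injective on $P$ and respects $X$, $H_n$ and $\chi$.
  \begin{enumerate}[(M1)]
  \item {\it Raising the level.} Pass to $H_{n+1}\le P'\le G'$, where
    \begin{equation*}
      P':=P*_{H_n}H_{n+1},\quad G':=G*_PP'.
    \end{equation*}
    On $H_{n+1}$, $\chi$ is the given map.

  \item {\it Gluing inside $P$.} Let $w\in P\cap\ker\chi$ be hyperbolic for $(P,H_n)$, let $e$ generate $E(w)\le P$, and let $1\ne h\in K_n$. We have $\chi(e)=1$, because $\Gamma$ is torsion-free. We can therefore pass to
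    \begin{equation*}
      P':=\langle P,t\mid tet^{-1}=h\rangle,\quad G':=G*_PP',\quad \chi(t):=1.
    \end{equation*}

  \item {\it Gluing outside $P$.} Let $w\in\ker\chi$ be hyperbolic for $(G,P)$, let $e$ generate $E(w)\le G$, and let $1\ne h\in K_n$. Again $\chi(e)=1$. Keep $P$, and pass to
    \begin{equation*}
      G':=\langle G,t\mid tet^{-1}=h\rangle,\quad \chi(t):=1.
    \end{equation*}

  \item {\it Making $X$ generate the kernel.} Choose $s_1,\dots,s_k\in G$ lifting a basis of the free group $\chi(G)$, and a finite set $T_0\subset\ker\chi$ which together with the $s_i$ generates $G$. In the manner of the Rips construction \cite{rips}, apply Theorem \ref{th:sc}(\ref{it:quot}) to $(G,P)$, $S$ and
    \begin{equation*}
      T:=T_0\cup\{s_ixs_i^{-1},\ s_i^{-1}xs_i\ :\ x\in X,\ 1\le i\le k\}.
    \end{equation*}
    Keep $P$, and pass to $\overline G$. Both sides of each relation $t=w_t$ lie in $\ker\chi$, so $\chi$ descends to $\overline G$.
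  \end{enumerate}
  The first three moves produce configurations by Theorem \ref{th:rh} and Proposition \ref{pr:perm}, provided we delete at most one element from $W$ in (M2). The fourth does so by Theorem \ref{th:sc}. Note that independence of $W$ is a property of the pair $(P,H_n)$, which (M3) and (M4) do not change. Thus {\it only {\rm (M2)} depletes $W$, and it does so by at most one element at a time}.

  After (M2) or (M3), the element $w$ is conjugate to a power of $h$, and hence into $H_n$.

  After (M4), the subgroup $\eta(S)$ contains $\eta(T_0)$ and is normalized by the $\eta(s_i)$, so it is normal in $\overline G$. The quotient $\overline G/\eta(S)$ is generated by the images of the $s_i$, and $\chi$ sends these to a free basis of $\chi(\overline G)$. It follows that $\chi$ is injective on that quotient, i.e.\ that $X$ generates the kernel of $\chi$ in $\overline G$.

  {\bf Step 4: The schedule.} For $n=1,2,\dots$, stage $n$ consists of the following operations.
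  \begin{itemize}
  \item If $n>1$, use (M1) to reach level $n$.
  \item For each $h\in A_n$ in turn, pick $w\in W$ of length $m_n$. It is not a proper power in $P$, so we can apply (M2) with $e=w$. This makes $w$ conjugate to $h$ by an element of $\ker\chi$.
  \item Go through the words of length $n$ in $X^{\pm1}$, regarding each as an element of the current $G$. If the word is conjugate into $H_n$, do nothing. If it is conjugate to some $w\in P$ but not into $H_n$, apply (M2) to $w$. If it is not conjugate into $P$, apply (M3) to it. In the last two cases any $1\ne h\in K_n$ will do.
  \item Apply (M4), and denote the resulting group by $G_n$.
  \end{itemize}
  We have to check that the words $w$ needed in the second operation are available. By \eqref{eq:an}, stages $1$ through $n$ call for at most
  \begin{equation*}
    D^n+\sum_{i=1}^n(2r+2)^i\le r^n+(2r+3)^n\le(3r+3)^n<(4r)^n
  \end{equation*}
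  applications of (M2). In view of \eqref{eq:res}, $W$ contains a word of length $m_n$ throughout stage $n$.

  {\bf Step 5: The limit.} Let $Q$ be the direct limit of the $G_n$. It is torsion-free, it contains $H$, and it carries an extension of $\chi$. Because every stage ends with (M4), the kernel $N$ of that extension is generated by $X$.

  For (\ref{it:ea}), suppose that $gxg^{-1}=y$ with $g\in Q$ and $x,y\in H\setminus\{1\}$. For large $n$ we have $x,y\in H_n$, and the relation holds in $G_n$ for some lift of $g$. That lift belongs to $H_n$, which is malnormal in $G_n$, and so $g\in H$.

  For (\ref{it:eb}), let $w$ be a word of length at most $n$. By construction $gwg^{-1}\in H_n$ for some $g\in G_n$, and in fact $gwg^{-1}\in K_n$ since $\chi(w)=1$. As $\chi(G_n)=\chi(H_n)$, we can write $g=hu$ with $h\in H_n$ and $u\in\ker\chi$. Then $uwu^{-1}\in h^{-1}K_nh=K_n$.

  Property (\ref{it:ec}) was arranged by the second operation of stage $n$.
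\end{proof}

\begin{remark}
  Nothing in the proof prevents a member of the reserve from becoming conjugate to a much shorter word. If that happens, the member is lost when the shorter word is treated. The point of \eqref{eq:res} is that there are too few short words for such losses to matter. This is why we need no information about the distortion of $L$ in $N$.
\end{remark}

The form in which we will use the theorem is as follows.

\begin{corollary}\label{cor:bij}
  In the setting of Theorem \ref{th:emb},
  \begin{enumerate}[(a)]
  \item\label{it:ca} the inclusion $K\le N$ induces a bijection on conjugacy classes;
  \item\label{it:cb} the centralizer in $N$ of a non-trivial element of $K$ is contained in $K$;
  \item\label{it:cc} elements of $K$ that are conjugate in $H$ lie in the same $\Aut(N)$-orbit.
  \end{enumerate}
\end{corollary}
\begin{proof}
  By malnormality, an element of $N$ conjugating one non-trivial element of $K$ to another belongs to $N\cap H=K$. This gives (\ref{it:cb}) and the injectivity in (\ref{it:ca}), while surjectivity is Theorem \ref{th:emb}(\ref{it:eb}). Part (\ref{it:cc}) holds because $H$ normalizes $N$.
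\end{proof}

\section{Conjugacy invariants}\label{se:lab}

We now need groups $K\trianglelefteq H$ whose conjugacy classes are known. Classes can be merged by the method of Higman, Neumann and Neumann \cite{hnn}. To make sure that we do not merge too many, we carry an invariant through the construction.

Fix a free group $\Gamma$ acting on a non-empty set $\Lambda$.

\begin{definition}\label{def:lab}
  Let $H$ be a torsion-free group and $\chi:H\to\Gamma$ a homomorphism with kernel $K$. A {\it labeling} of $(H,\chi)$ is a map $c:K\setminus\{1\}\to\Lambda$ such that
  \begin{equation}\label{eq:lab}
    c(hxh^{-1})=\chi(h)\cdot c(x)\quad\text{and}\quad c(x^a)=c(x)
  \end{equation}
  for all $x\in K\setminus\{1\}$, $h\in H$ and $a\ne 0$.
\end{definition}

For instance, if $\chi$ is trivial then every constant map is a labeling, and if $\chi$ is injective then the empty map is one.

\begin{lemma}\label{le:ext}
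  Let $(H,\chi)$ have a labeling $c$, and let $H'$ be one of the following.
  \begin{enumerate}[(a)]
  \item\label{it:xa} The free product $H*V$ with another labeled group, $\chi$ being defined factorwise.
  \item\label{it:xb} The extension $\langle H,t\mid txt^{-1}=y\rangle$, where $x,y\in K\setminus\{1\}$ satisfy $c(x)=c(y)$, with $\chi(t):=1$.
  \end{enumerate}
  The given labelings then extend to a labeling of $H'$. If $\Lambda'\subseteq\Lambda$ is non-empty, is invariant under $\chi(H')$, and contains all of the given labels, the extension can be chosen with values in $\Lambda'$.
\end{lemma}
\begin{proof}
  The group $H'$ is torsion-free and acts on its Bass--Serre tree, with all edge stabilizers contained in $K':=\ker\chi$. There are two kinds of elements in $K'\setminus\{1\}$. Each kind is closed under conjugation and non-zero powers, so we can treat them separately.

  {\bf Case 1: Elements that fix a vertex.} Let $v$ be the vertex corresponding to $H$ or to $V$, and let $g\in H'$. For $1\ne u\in K'$ fixing $gv$, set
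  \begin{equation*}
    c_{gv}(u):=\chi(g)\cdot c(g^{-1}ug).
  \end{equation*}
  By \eqref{eq:lab} this depends only on $u$ and the vertex $gv$, and not on $g$.

  The maps attached to the two ends of an edge agree on the non-trivial elements of its stabilizer. In case (\ref{it:xa}) there are no such elements. In case (\ref{it:xb}) it suffices to consider the edge joining $v$ and $tv$, whose stabilizer is $\langle y\rangle$, and there
  \begin{equation*}
    c_{tv}(y^a)=c(x^a)=c(x)=c(y)=c_v(y^a).
  \end{equation*}
  Since the vertices fixed by $u$ span a subtree, all of them assign the same label to $u$. The resulting map satisfies \eqref{eq:lab} and takes values in $\Lambda'$.

  {\bf Case 2: Elements that fix no vertex.} Such an element $u$ translates along an axis. We claim that
  \begin{equation}\label{eq:comm}
    gu^ag^{-1}=u^b\ \text{ with }a,b\ne0\quad\Longrightarrow\quad\chi(g)=1.
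  \end{equation}
  Indeed, $g$ preserves the axis, and $g^2$ acts on it as a (possibly trivial) translation. For suitable $i\ge1$ and $j\in\bZ$ the element $g^{2i}u^{j}$ thus fixes the axis pointwise, and in particular belongs to $K'$. Hence $\chi(g)^{2i}=1$, and the claim follows because $\Gamma$ is torsion-free.

  Now fix $\lambda_0\in\Lambda'$. Partition the elements of $K'$ that fix no vertex by commensurability in $H'$, and choose a representative $u$ in each part. For $w$ in the part of $u$, write $w^a=gu^bg^{-1}$ with $a,b\ne0$, and set
  \begin{equation*}
    c(w):=\chi(g)\cdot\lambda_0.
  \end{equation*}
  If also $w^{a'}=g'u^{b'}g'^{-1}$, then $g'^{-1}g$ conjugates $u^{ba'}$ to $u^{b'a}$, so that $\chi(g)=\chi(g')$ by \eqref{eq:comm}. The label is therefore well defined. It lies in $\Lambda'$, and \eqref{eq:lab} is immediate from the definition.
\end{proof}

Labels separate conjugacy classes, but there is no reason for automorphisms to respect them. To separate orbits we use an intrinsic invariant.

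\begin{definition}\label{def:rank}
  The {\it rank} of a non-trivial element $x$ in a torsion-free group is the supremum of the ranks of the finitely generated abelian subgroups that contain $x$.
\end{definition}

For the rest of the section suppose that
\begin{itemize}
\item $\Lambda$ is the union of non-empty finite sets $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ (we also set $\Lambda_0:=\emptyset$);
\item and $\Lambda$ is partitioned into non-empty {\it blocks} $O_1,O_2,\dots$, finite or infinite in number.
\end{itemize}

\begin{proposition}\label{pr:count}
  There are finitely generated torsion-free groups $H_1\le H_2\le\cdots$ with union $H$, a homomorphism from $H$ to a free group with kernel $K$, and a map $c:K\setminus\{1\}\to\Lambda$, such that
  \begin{enumerate}[(a)]
  \item\label{it:ha} the fibers of $c$ are the non-trivial conjugacy classes of $K$;
  \item\label{it:hb} $c$ maps $(K\cap H_n)\setminus\{1\}$ onto $\Lambda_n$;
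  \item\label{it:hc} elements whose labels lie in the same block are conjugate in $H$;
  \item\label{it:hd} an element with label in $O_j$ has rank $j+2$ in $K$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For each $j$ choose a base point $b_j\in O_j$ lying in the first $\Lambda_n$ that meets $O_j$. Let $\Gamma$ be free on symbols $\gamma_\lambda$, one for each $\lambda\in\Lambda$ that is not a base point. For $\lambda\in O_j$, let $\gamma_\lambda$ act on $\Lambda$ as the transposition of $b_j$ and $\lambda$. The $\Gamma$-orbits are then the blocks, and by the choice of base points the subgroup
  \begin{equation*}
    \Gamma_n:=\langle\gamma_\lambda\ :\ \lambda\in\Lambda_n\rangle
  \end{equation*}
  preserves $\Lambda_n$. To each $\lambda$ we attach a labeled group $V_\lambda$:
  \begin{itemize}
  \item if $\lambda=b_j$ then $V_\lambda:=\bZ^{j+2}$, with trivial $\chi$ and constant label $b_j$;
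  \item otherwise $V_\lambda:=\langle\gamma_\lambda\rangle$, with $\chi$ the inclusion into $\Gamma$.
  \end{itemize}

  Starting with $H_0:=\{1\}$, we obtain $H_n$ from $H_{n-1}$ in finitely many steps. First take the free product with each $V_\lambda$, $\lambda\in\Lambda_n\setminus\Lambda_{n-1}$, in turn. Then perform finitely many HNN extensions as in Lemma \ref{le:ext}(\ref{it:xb}). The image of $\chi$ stays inside $\Gamma_n$, so the lemma lets us extend the labeling at every step with values in $\Lambda_n$.

  The HNN extensions are chosen as follows. Once $H_m$ has been constructed, enumerate the pairs of its elements that have equal labels. In constructing $H_n$, treat the first $n$ pairs on the list of each $H_m$, $1\le m<n$. We now verify the four properties.

  (\ref{it:ha}) Elements that are conjugate in $K$ have equal labels, by \eqref{eq:lab}. Conversely, every pair with equal labels is eventually treated, and the stable letters belong to $K$.

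  (\ref{it:hb}) All labels used on $H_n$ lie in $\Lambda_n$. If $\lambda\in\Lambda_n\cap O_j$ then $V_{b_j}$ and $V_\lambda$ are contained in $H_n$. For $1\ne x\in V_{b_j}$ the element $x$ has label $b_j$, and if $\lambda\neq b_j$ then $\gamma_\lambda x\gamma_\lambda^{-1}$ has label $\lambda$.

  (\ref{it:hc}) This follows from (\ref{it:ha}) and the preceding sentence.

  (\ref{it:hd}) We first show that every subgroup $Z\cong\bZ^{\rho}$ of $H$ with $\rho\ge3$ is conjugate into some $V_{b_i}$. Being finitely generated, $Z$ is contained in a group reached after finitely many steps, and we induct on their number.

  Let $Z$ act on the Bass--Serre tree of the last step. Suppose that some element of $Z$ fixes no vertex. Then $Z$ acts by translations on the axis of that element, and the kernel of this action, of rank at least $2$, fixes an edge. This is impossible, because the edge stabilizers are cyclic. So every element of the finitely generated group $Z$ fixes a vertex, and hence so does $Z$ \cite[\S I.6.5]{ser}. It is thus conjugate either into the preceding group, in which case the induction hypothesis applies, or into some $V_\lambda$. In the latter case $\lambda$ is a base point, since $Z$ is not cyclic.

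  Now let $c(x)\in O_j$. By (\ref{it:hc}), $x$ lies in an $H$-conjugate of $V_{b_j}$, and that conjugate is contained in $K$. The rank of $x$ is therefore at least $j+2\ge3$. On the other hand, suppose $x$ lies in a copy of $\bZ^\rho$ with $\rho\ge3$. That copy is conjugate into some $V_{b_i}$, so $c(x)\in\Gamma\cdot b_i=O_i$. This forces $i=j$, and hence $\rho\le j+2$.
\end{proof}

\section{Growth sequences for finitely generated groups}\label{se:growth}

We can now combine the two preceding sections.

\begin{theorem}\label{th:spec}
  Let $\Lambda$ be a set with an equivalence relation, and $\ell:\Lambda\to\bZ_{>0}$ a function such that the sets
  \begin{equation*}
    \Lambda_n:=\{\lambda\in\Lambda\ :\ \ell(\lambda)\le n\}
  \end{equation*}
  satisfy $1\le\#\Lambda_n\le D^n$ for some constant $D$ and all $n\ge1$. For every $\varepsilon>0$ there are a torsion-free group $N$ with a finite generating set, and a bijection $\lambda\mapsto C_\lambda$ from $\Lambda$ to the set of non-trivial conjugacy classes of $N$, such that
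  \begin{enumerate}[(a)]
  \item\label{it:sa} $\ell(\lambda)\le|C_\lambda|\le\lceil(1+\varepsilon)\ell(\lambda)\rceil$ for all $\lambda$;
  \item\label{it:sb} $C_\lambda$ and $C_\mu$ lie in the same $\Aut(N)$-orbit if and only if $\lambda$ and $\mu$ are equivalent.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Apply Proposition \ref{pr:count}, with the equivalence classes as blocks. By part (\ref{it:hb}) of that result $K_1$ is non-trivial, and we can choose $A_n\subset K_n$ consisting of one element with label $\lambda$ for each $\lambda$ such that $\ell(\lambda)=n$. Condition \eqref{eq:an} holds, its left-hand side being $\#\Lambda_n$.

  Let $N$ and $X$ be as in Theorem \ref{th:emb}, and let $C_\lambda$ be the conjugacy class of $N$ containing $c^{-1}(\lambda)$. Proposition \ref{pr:count}(\ref{it:ha}) and Corollary \ref{cor:bij}(\ref{it:ca}) show that this is a bijection onto the non-trivial classes.

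  (\ref{it:sa}) The upper bound is Theorem \ref{th:emb}(\ref{it:ec}). For the lower bound let $n=|C_\lambda|$. By Theorem \ref{th:emb}(\ref{it:eb}) the class $C_\lambda$ meets $K_n$, and so $\lambda\in\Lambda_n$.

  (\ref{it:sb}) Classes with equivalent indices lie in one orbit, by Proposition \ref{pr:count}(\ref{it:hc}) and Corollary \ref{cor:bij}(\ref{it:cc}). For the converse, Corollary \ref{cor:bij}(\ref{it:cb}) shows that a non-trivial element of $K$ has the same rank in $N$ as in $K$. The members of $C_\lambda$ thus have rank $j+2$ in $N$ when $\lambda\in O_j$. Automorphisms preserve ranks, and hence blocks.
\end{proof}

This gives the announced description of the pairs $(\alpha,\xi)$, in terms of Definition \ref{def:adm}.

\begin{theorem}\label{th:growth}
  \begin{enumerate}[(a)]
  \item\label{it:ga} For every non-trivial group with a finite generating set, the pair $(\alpha,\xi)$ is admissible.
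  \item\label{it:gb} For every admissible pair $(f,g)$ and every $\varepsilon>0$ there is a torsion-free group with a finite generating set such that
    \begin{equation*}
      \alpha(n)\le f(n)\le \alpha\left(\lceil(1+\varepsilon)n\rceil\right)
      \quad\text{and}\quad
      \xi(n)\le g(n)\le \xi\left(\lceil(1+\varepsilon)n\rceil\right)
    \end{equation*}
    for all $n\in\bN$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (\ref{it:ga}) Only the monotonicity of $\xi-\alpha$ needs an argument. An orbit that meets $B(n)$ but not $B(n-1)$ contains a conjugacy class with the same property, and distinct orbits are disjoint. Hence
  \begin{equation*}
    \alpha(n)-\alpha(n-1)\le\xi(n)-\xi(n-1).
  \end{equation*}

  (\ref{it:gb}) For each $n\ge1$, put $g(n)-g(n-1)$ elements with $\ell=n$ into $\Lambda$. Since $g-f$ is non-decreasing, we can let $f(n)-f(n-1)$ of them start new blocks, one each. At least one block is started at $n=1$, because $f(1)\ge2$. We place all of the remaining elements in one such block.

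  The set $\Lambda_n$ then has $g(n)-1$ elements and meets $f(n)-1$ blocks. For the group of Theorem \ref{th:spec},
  \begin{itemize}
  \item every non-trivial class that meets $B(n)$ is indexed by an element of $\Lambda_n$;
  \item and every class indexed by an element of $\Lambda_n$ meets $B(\lceil(1+\varepsilon)n\rceil)$.
  \end{itemize}
  The four inequalities follow upon counting classes and orbits, that of the identity included.
\end{proof}

Up to the equivalence of Definition \ref{def:equiv} the answer is simpler still.

\begin{corollary}\label{cor:equiv}
  Let $f$ and $g$ be non-decreasing sequences of positive integers. The following conditions are equivalent.
  \begin{enumerate}[(a)]
  \item There is an infinite finitely generated group with $\alpha\approx f$ and $\xi\approx g$.
  \item $f\preceq g\preceq 2^n$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The first condition implies the second by Theorem \ref{th:growth}(\ref{it:ga}). Conversely, assume the second, and set $f'(0)=g'(0)=1$ and
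  \begin{equation*}
    f'(n):=f(n)+1,\quad g'(n):=f(n)+g(n)+1\quad\text{for }n\ge1.
  \end{equation*}
  The pair $(f',g')$ is admissible, with $f'\approx f$ and $g'\approx g$. Apply Theorem \ref{th:growth}(\ref{it:gb}) to it, with $\varepsilon=1$. The resulting group is non-trivial and torsion-free, hence infinite.
\end{proof}

\section{Examples}\label{se:ex}

The first three examples specialize the results of Section \ref{se:growth}. The last one is independent of them.

\begin{enumerate}[(1)]
\item Take $f(n)=2$ for $n\ge1$ and $g(n)=2^n$ in Theorem \ref{th:growth}. We obtain a finitely generated torsion-free group of exponential conjugacy growth whose automorphism group is transitive on the non-trivial elements. This answers \cite[Question 8.5]{eel}. By Corollary \ref{cor:equiv}, exponential conjugacy growth is also compatible with $\alpha(n)\approx n^d$ for every positive integer $d$.

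\item By Corollary \ref{cor:equiv}, each of
  \begin{equation*}
    \log n,\qquad n\log n,\qquad n^{\theta}\ \ (\theta>0),\qquad e^{n^{\theta}}\ \ (0<\theta<1)
  \end{equation*}
  is the automorphic growth rate of a finitely generated group. That group can be chosen with conjugacy growth of the same rate, or with exponential conjugacy growth. This answers \cite[Question 8.2]{eel} and the question on intermediate growth.

\item For integers $2\le a\le b$, take $f(n)=a$ and $g(n)=b$ for all $n\ge1$. We obtain a finitely generated torsion-free group with exactly $b$ conjugacy classes and exactly $a$ automorphic orbits. By Theorem \ref{th:spec}, the $b-1$ non-trivial classes can be distributed among the $a-1$ non-trivial orbits in any manner.

\item Let $G$ be the direct product of the integral Heisenberg group $\langle a,b\rangle$ and an infinite cyclic group $\langle t\rangle$. Write $c=[a,b]$, so that the center of $G$ is $\langle t,c\rangle$ and its derived subgroup is $\langle c\rangle$. We use the generating set $\{a,b,c,t\}$.

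  \begin{proposition}\label{pr:heis}
    The group $G$ has $\alpha(n)\approx n^2\log n$.
  \end{proposition}
  \begin{proof}
    Call an element {\it reduced} if it is of the form
    \begin{equation*}
      a^dt^uc^z\quad\text{with}\quad d\ge1,\quad 0\le u<d,\quad 0\le z<\gcd(d,u).
    \end{equation*}
    With $\varphi$ denoting Euler's function, the number of reduced elements with $d\le n$ is
    \begin{equation*}
      \Sigma(n):=\sum_{d\le n}\ \sum_{0\le u<d}\gcd(d,u)
      =\sum_{d\le n}\ \sum_{e\mid d}e\,\varphi(d/e)
      =\sum_{m\le n}\varphi(m)\sum_{e\le n/m}e.
    \end{equation*}
    This lies between two positive constant multiples of $n^2\sum_{m\le n}\varphi(m)/m^2$, so $\Sigma(n)\approx n^2\log n$. We compare $\alpha$ with $\Sigma$.

    {\bf The upper bound.} The substitutions
    \begin{equation}\label{eq:subs}
      a\mapsto at,\qquad a\mapsto ac,\qquad t\mapsto tc,
    \end{equation}
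    each fixing the other generators, are automorphisms. Moreover, every automorphism of $G/\langle t,c\rangle\cong\bZ^2$ lifts to $G$, because $\langle a,b\rangle$ is free nilpotent of class $2$.

    An element of $B(n)$ has the form $a^ib^jt^uc^z$ with $|i|,|j|,|u|\le n$ and $|z|\le n^2$. Suppose first that it is not central. A lift from $\mathrm{GL}_2(\bZ)$ brings it to the form $a^dt^{u'}c^{z'}$, with $d=\gcd(i,j)\le n$. The automorphisms \eqref{eq:subs} change $u'$ by $d$, $z'$ by $d$, and $z'$ by $u'$ respectively, so the orbit contains a reduced element with $d\le n$.

    For a central element $t^uc^z$ with $u\ne0$, the last substitution reduces $z$ modulo $u$. The central elements of $B(n)$, including those with $u=0$, therefore lie in $O(n^2)$ orbits. Altogether,
    \begin{equation*}
      \alpha(n)\le\Sigma(n)+O(n^2).
    \end{equation*}

    {\bf The lower bound.} Suppose an automorphism $\phi$ sends a reduced element $a^dt^uc^z$ to a reduced element $a^{d'}t^{u'}c^{z'}$. Passing to $G/\langle t,c\rangle$ shows that $d=d'$ and that $\phi$ fixes $a$ modulo the center. Since $\phi$ preserves $\langle c\rangle$ and $\langle t,c\rangle$, there are integers $i,j,k$ with
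    \begin{equation*}
      \phi(a)=at^ic^j,\qquad\phi(t)=t^{\pm1}c^k,\qquad\phi(c)=c^{\pm1}.
    \end{equation*}
    Hence $u'=di\pm u$ and $z'=dj+ku\pm z$. In particular
    \begin{equation*}
      u'\equiv\pm u\pmod d,\qquad \gcd(d,u')=\gcd(d,u),\qquad z'\equiv\pm z\pmod{\gcd(d,u)},
    \end{equation*}
    so an orbit contains at most four reduced elements. A reduced element has length at most $3d$, and we conclude that $\alpha(3n)\ge\Sigma(n)/4$.
  \end{proof}

  The same kind of sum of greatest common divisors accounts for the {\it conjugacy} growth $n^2\log n$ of the Heisenberg group itself \cite{gs}. In that group the outer automorphisms remove the logarithm \cite{eel}; the extra central factor brings it back.
\end{enumerate}

\end{document}
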